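\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[lemma]{Example}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\ez}{\mathbb E}
\newcommand{\pz}{\mathbb P}
\newcommand{\rz}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{Optimal noncommutative Bennett and Rosenthal inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a sum of independent noncommutative random variables, bounded above and with bounded operator-valued variance, is dominated by a classical Poisson variable on all test functions $(s-r)_+^3$. The comparison is exact and, unlike in the commutative case, the exponent $3$ cannot be lowered. It inserts Talagrand's missing factor into the noncommutative and matrix Bennett inequalities. We also prove the noncommutative Rosenthal inequality for martingales with the whole family of constants found by Pinelis in the commutative case, and with the maximal norm of the differences for every $p\ge2$.
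\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Bennett's inequality \cite{Be} states that a sum $S$ of independent mean zero random variables, each at most $M$ and with total variance at most $\sigma^2$, satisfies
\begin{equation}\label{bennett}
\pz(S\ge t)\le\exp\Big(-\frac{\sigma^2}{M^2}\,\phi\Big(\frac{Mt}{\sigma^2}\Big)\Big),
\qquad \phi(x)=(1+x)\log(1+x)-x .
\end{equation}
This is the best bound that the exponential Chebyshev inequality can give, but it does not have the right order. In the Gaussian range it lacks a factor $\sigma/t$, the ``missing factor'' of Talagrand \cite{Ta}. The remedy, going back to Eaton \cite{Ea}, is to replace exponentials by truncated powers. Bentkus \cite{Ben} compared $S$ with a Poisson variable on the functions $(s-r)_+^2$. Pinelis \cite{P14} took third moments into account and obtained an exact comparison on the functions $(s-r)_+^3$.

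Junge and Zeng \cite[Theorem 0.1]{JZ} proved \eqref{bennett} in von Neumann algebras, with $\sigma^2$ the sum of the norms of the conditional variances. For random matrices, Tropp \cite{Tr} had obtained it with the norm of the sum of the variances, which can be smaller by a factor as large as the dimension. Randrianantoanina's triple Golden--Thompson inequality carries this better parameter over to von Neumann algebras and martingales; see \cite{Ra24} and \cite[Lemma 3.1]{JOWZ}. All of these tail bounds come from exponential moments and stop at \eqref{bennett}. We will show that the full comparison theorem of Pinelis holds for noncommutative random variables, with the better variance parameter and with no loss in any constant.

Let us fix the setting. Throughout, $\M$ is a von Neumann algebra with a normal faithful tracial state $\tau$, and all conditional expectations preserve $\tau$. For self-adjoint $a$ we write $a=a_+-a_-$ for the decomposition into positive and negative parts, $a_+^3=(a_+)^3$, and $\Prob(a\ge t)=\tau(1_{[t,\infty)}(a))$. Subalgebras $\N\subset A,B\subset\M$ are \emph{independent over} $\N$ if $E_\N(ab)=E_\N(a)E_\N(b)$ for $a\in A$, $b\in B$. As in \cite{JZ}, algebras $A_1,\dots,A_n\supset\N$ are \emph{fully independent} if disjoint subfamilies generate independent algebras. They are \emph{successively independent} if each is independent of the algebra generated by its predecessors. Given a filtration $\M_0\subset\dots\subset\M_n$ with conditional expectations $E_j$, \emph{martingale differences} are adapted elements $a_j$ with $E_{j-1}(a_j)=0$.

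Let $g$ be a standard Gaussian variable and $\Pi_\theta$ an independent Poisson variable of mean $\theta$. For $M,\sigma>0$ and $0\le\beta\le M\sigma^2$ put
\begin{equation}\label{Z}
Z=\sqrt{\sigma^2-\beta/M}\;g+M(\Pi_\theta-\theta),\qquad\theta=\beta/M^3 .
\end{equation}
Here is our main result.

\begin{theorem}\label{main}
Let $a_1,\dots,a_n\in\M$ be self-adjoint with $a_j\le M$, and let $S=\sum_ja_j$. Assume one of the following.
\begin{enumerate}
\item[(a)] We have $a_j\in A_j$, where the $A_j$ are fully independent over $\N$, and
\[
E_\N(a_j)=0,\qquad\sum_{j=1}^nE_\N(a_j^2)\le\sigma^2,\qquad\sum_{j=1}^nE_\N\big((a_j)_+^3\big)\le\beta .
\]
\item[(b)] The $a_j$ are martingale differences with $E_{j-1}(a_j^2)\le\sigma_j^2$ and $E_{j-1}((a_j)_+^3)\le\beta_j$, for numbers $\beta_j\le M\sigma_j^2$ such that $\sum_j\sigma_j^2=\sigma^2$ and $\sum_j\beta_j=\beta$.
\end{enumerate}
Then
\begin{equation}\label{comp}
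\tau\big((S-r)_+^3\big)\le\ez(Z-r)_+^3\qquad\text{for all }r\in\rz .
\end{equation}
\end{theorem}

Since $(a_j)_+^3\le Ma_j^2$, the third moment conditions are automatic for $\beta=M\sigma^2$ and $\beta_j=M\sigma_j^2$. In that case $Z$ is a multiple of a centered Poisson variable. Successively independent variables with $E_\N(a_j)=0$ are martingale differences, so (b) contains the hypotheses of \cite[Theorem 0.1]{JZ}. Case (a) contains independent random matrices with Tropp's variance parameter.

The theorem is optimal in two ways. For $\beta>0$, the right-hand side of \eqref{comp} is the supremum of the left-hand side over all admissible families. Moreover, the comparison fails for every exponent smaller than $3$, even when $\beta=M\sigma^2$. In particular, Bentkus's inequality with exponent $2$ does not extend to noncommutative variables.

\begin{cor}\label{tail}
Assume the hypotheses of Theorem \ref{main} with $\beta=M\sigma^2$, so that $\theta=\sigma^2/M^2$. Then for $t>0$,
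\begin{equation}\label{missing}
\Prob(S\ge t)\le\min\Big\{1,\frac{2\sqrt{\sigma^2+Mt}}{t}\Big\}
\exp\Big(-\frac{\sigma^2}{M^2}\,\phi\Big(\frac{Mt}{\sigma^2}\Big)\Big),
\end{equation}
and for every integer $k\ge1$,
\begin{equation}\label{lattice}
\Prob\big(S\ge M(k-\theta)\big)\le\frac{2e^3}{9}\,\pz(\Pi_\theta\ge k).
\end{equation}
\end{cor}

The bound \eqref{lattice} is best possible up to the factor $2e^3/9<4.47$. The Bernstein and Prohorov inequalities of \cite[Corollary 0.2]{JZ} follow from \eqref{bennett} by weakening the exponent, so they acquire the same prefactor as \eqref{missing}. For moments we obtain the following sharp form of \cite[Corollary 0.3]{JZ}.

\begin{cor}\label{mom}
Under the hypotheses of Theorem \ref{main}, $\|S_+\|_p\le\|Z_+\|_p$ for $3\le p<\infty$. If moreover $\|a_j\|\le M$ and $\beta=M\sigma^2$, then $\|S\|_p\le2^{1/p}\|Z_+\|_p$.
\end{cor}

As $M\to0$ the last bound tends to $\sigma\|g\|_p$, the value forced by the central limit theorem.

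The closest earlier work in method is that of Kumar and Meka \cite{KM}. They extended the Golden--Thompson inequality for matrices to the function $s_+^3$, and hence to functions with convex second derivative; the analogue for free variables is due to Hein\"avaara \cite{He}. Lemma \ref{KM} below adapts their argument, and for matrices case (b) can also be deduced from their inequality and scalar estimates. However, like Golden--Thompson, their inequality removes one summand at a time and so leads to the sum of the norms of the variances. The new ingredient for (a) is Proposition \ref{step}. It bounds the effect of adding a summand by one and the same expression, evaluated at the sum either before or after the addition. This lets us switch on all summands simultaneously and add their variances as operators.

We do not know whether \eqref{comp} holds for martingales when only $\sum_jE_{j-1}(a_j^2)\le\sigma^2$ is assumed. We also mention that the comparison theorems in \cite{BvH,Tr26} go in a different direction: they use the full covariance of a random matrix and compare it with a Gaussian matrix.

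Let us turn to Rosenthal's inequality. For fully independent variables, \cite[Theorem 0.4]{JZ} gives the constant $C\sqrt p$ for the variance term and $Cp$ for the diagonal term $(\sum_k\|d_k\|_p^p)^{1/p}$. For $p\ge2.5$ it allows the diagonal term to be replaced by the smaller maximal norm
\[
\|(d_k)\|_{L_p(\ell_\infty)}=\inf\big\{\|u\|_{2p}\|w\|_{2p}:\ d_k=uy_kw,\ \|y_k\|\le1\big\}.
\]
For martingales, Randrianantoanina \cite{Ra07} obtained the constant $Cp$ for both the variance and the diagonal term. Jiao, Os\c{e}kowski, Wu and Zuo \cite{JOWZ} recently improved this to $Cp/\log p$. For $p\ge2$, the next theorem contains all of these estimates.

\begin{theorem}\label{ros}
There is an absolute constant $C$ such that for $2\le p<\infty$, $1\le c\le p$ and all martingale differences $d_k\in L_p(\M)$,
\[
\Big\|\sum_{k=1}^nd_k\Big\|_p\le C\bigg(\sqrt c\,e^{p/c}\Big\|\Big(\sum_{k=1}^nE_{k-1}(d_k^*d_k+d_kd_k^*)\Big)^{1/2}\Big\|_p+c\,\|(d_k)\|_{L_p(\ell_\infty)}\bigg).
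\]
\end{theorem}

These are the pairs of constants that Pinelis \cite{P94} found, and showed to be optimal, for commutative martingales. The choice $c=p$ gives the pair $(\sqrt p,p)$, which Junge and Zeng expected for martingales in \cite[Section 1]{JZ2}. The choice $c=3p/\log p$, for large $p$, gives the theorem of \cite{JOWZ}. Our proof follows the localization scheme of \cite{JOWZ}. We add to it a separate truncation level for the jumps, and a passage to the maximal norm which, unlike the one used in \cite{JZ}, has no singularity at $p=2$.

Theorem \ref{main} and its corollaries are proved in Section \ref{s1}, and their optimality in Section \ref{s2}. Section \ref{s3} contains the proof of Theorem \ref{ros}. In Section \ref{s4} we specialize to random matrices and random selectors.

\section{Noncommutative Poisson comparison}\label{s1}

We begin with three standard facts. A conditional expectation $E$ satisfies $E(a)^2\le E(a^2)$ for self-adjoint $a$. For $h\in C^1(\rz)$ and self-adjoint $a,b\in\M$, polynomial approximation gives $\frac{d}{ds}\tau(h(a+sb))=\tau(h'(a+sb)b)$. In particular, $\tau(h(a))$ is monotone in $a$ if $h$ is nondecreasing. Finally, for self-adjoint $a$ and $b\ge0$ we have $\tau(b^2a)\le\tau(b^2a_+)\le\|b\|_3^2\|a_+\|_3$, and Young's inequality yields
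\begin{equation}\label{young}
\tau(a_+^3)\ge3\tau(b^2a)-2\tau(b^3).
\end{equation}

The proof of the first lemma is the truncation argument of Kumar and Meka \cite[Section 2]{KM}, with a conditional expectation inserted in their path.

\begin{lemma}\label{KM}
Let $E$ be a conditional expectation and let $x,b\in\M$ be self-adjoint, with $x\le1$ and $b\ge0$. Then
\[
\tau\big((x-E(b))_+^3\big)\le\tau\big(E(x_+^3)\,(1-b)_+^3\big).
\]
\end{lemma}

\begin{proof}
By monotonicity we may replace $x$ by $x_+$, so that $0\le x\le1$. Both sides are norm continuous, so we may also assume that $x$ and $b$ have finite spectra. For $s\ge0$ put
\[
T(s)=\min(x,s)-E(\min(b,s)),\qquad P_s=1_{(s,\infty)}(x).
\]
The path $T$ is continuous and piecewise affine, $T(0)=0$, and $T(s)=x-E(b)$ for large $s$. Outside a finite set, $T'(s)=P_s-E(1_{(s,\infty)}(b))\le P_s$. Since $\min(x,s)P_s=sP_s$, we also have $T(s)P_s=E((s-b)_+)P_s$. Hence
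\begin{align*}
\frac13\frac d{ds}\tau\big(T(s)_+^3\big)&=\tau\big(T(s)_+^2T'(s)\big)\le\tau\big(P_sT(s)^2P_s\big)\\
&=\tau\big(P_s[E((s-b)_+)]^2\big)\le\tau\big(P_sE((s-b)_+^2)\big).
\end{align*}
Write $b=\sum_kr_ke_k$ with spectral projections $e_k$ and $r_k\ge0$. Note that $3\int_0^\infty(s-r_k)_+^2P_s\,ds=(x-r_k)_+^3$, and that $(u-r_k)_+\le u(1-r_k)_+$ for $0\le u\le1$. Integration therefore gives
\[
\tau\big((x-E(b))_+^3\big)\le\sum_k\tau\big((x-r_k)_+^3E(e_k)\big)\le\sum_k(1-r_k)_+^3\,\tau\big(x^3E(e_k)\big).
\]
The last sum equals $\tau(E(x^3)(1-b)_+^3)$.
\end{proof}

The following estimate is the heart of the proof. What matters is that both choices of $B$ are allowed.

\begin{prop}\label{step}
Let $E$ be a conditional expectation and let $x,y\in\M$ be self-adjoint with $E(y)=y$, $E(x)=0$ and $x\le1$. Then, both for $B=y$ and for $B=y+x$,
\[
\tau\big((y+x)_+^3\big)-\tau(y_+^3)\le3\tau\big(E(x^2)B_+\big)+\tau\big(E(x_+^3)(1-B_-)_+^3\big).
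\]
\end{prop}

\begin{proof}
Put $A=y+x$, $m=E(B_+)$, $\ell=E(B_-)$ and $w=x-\ell$. In both cases $E(B)=y$. Thus $y=m-\ell$ and $A=m+w$. Expanding the cube and using $E(x)=0$, we find
\begin{equation}\label{cube}
\tau(A^3)=\tau(m^3)-3\tau(m^2\ell)+3\tau(mx^2)+3\tau(m\ell^2)+\tau(w^3).
\end{equation}
We apply \eqref{young} first with $a=m-\ell$, $b=m$, and then with $a=-w=m-A$, $b=A_-$. This gives
\[
\tau(y_+^3)\ge\tau(m^3)-3\tau(m^2\ell),\qquad
\tau(w_-^3)\ge\tau(A_-^3)+3\tau(mA_-^2).
\]
Since $A_+^3=A^3+A_-^3$ and $w^3=w_+^3-w_-^3$, these two inequalities and \eqref{cube} imply
\[
\tau(A_+^3)-\tau(y_+^3)\le3\tau(mx^2)+\tau(w_+^3)+3\tau\big(m(\ell^2-A_-^2)\big).
\]
The last term is nonpositive. Indeed, if $B=y$, then $m\ell=y_+y_-=0$. If $B=A$, then $\ell^2\le E(A_-^2)$ and hence $\tau(m\ell^2)\le\tau(mA_-^2)$. Finally, $\tau(mx^2)=\tau(E(x^2)B_+)$, and Lemma \ref{KM} with $b=B_-$ bounds $\tau(w_+^3)$.
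\end{proof}

For $0\le\theta\le v$ we write $Z(v,\theta)=\sqrt{v-\theta}\,g+\Pi_\theta-\theta$. Both parameters add when independent variables of this form are added.

\begin{prop}\label{interp}
Let $F_1,\dots,F_n$ be conditional expectations and let $y,a_1,\dots,a_n\in\M$ be self-adjoint. Assume that $a_j\le1$, $F_j(a_j)=0$, $F_j(y)=y$ and $F_j(a_i)=a_i$ for $i\ne j$. Assume also that
\[
\sum_jF_j(a_j^2)\le v,\qquad\sum_jF_j\big((a_j)_+^3\big)\le\theta
\]
for some numbers $0\le\theta\le v$. Then
\[
\tau\Big(\Big(y+\sum_ja_j\Big)_+^3\Big)\le\ez\,\tau\big((y+Z(v,\theta))_+^3\big).
\]
\end{prop}

\begin{proof}
Let $h(u)=u_+^3$, and let $(Z_s)$ be the L\'evy process for which $Z_s$ has the law of $Z(sv,s\theta)$. Its generator $\mathcal L$ acts on $h$ by
\[
\mathcal Lh(u)=\frac{v-\theta}2h''(u)+\theta\big(h(u+1)-h(u)-h'(u)\big)=3vu_++\theta(1-u_-)_+^3 .
\]
The function $h$ is $C^2$, and it grows polynomially together with its derivatives. By It\^o's formula,
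\begin{equation}\label{dynkin}
\frac d{ds}\ez\,h(u+Z_s)=\ez\,\mathcal Lh(u+Z_s).
\end{equation}

For $I\subset\{1,\dots,n\}$ put $S_I=y+\sum_{i\in I}a_i$. Fix $I$ and $z\in\rz$, and let $B=S_I+z$. For each $j$ we apply Proposition \ref{step} with $E=F_j$, $x=a_j$, and $S_{I\setminus\{j\}}+z$ in place of $y$. Our operator $B$ is the first admissible choice if $j\notin I$, and the second if $j\in I$. Since $B$ does not depend on $j$, summation gives
\begin{equation}\label{sum}
\begin{split}
\sum_{j=1}^n\big[\tau(h(S_{I\cup\{j\}}+z))-\tau(h(S_{I\setminus\{j\}}+z))\big]
&\le3v\,\tau(B_+)+\theta\,\tau\big((1-B_-)_+^3\big)\\
&=\tau\big(\mathcal Lh(S_I+z)\big).
\end{split}
\end{equation}

For $0\le s\le1$, let $I_s$ be a random set containing each index independently with probability $s$, and independent of the L\'evy process. For any function $G$ on subsets, differentiating the product weights shows that
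\[
\frac d{ds}\ez\,G(I_s)=\sum_{j=1}^n\ez\big[G(I_s\cup\{j\})-G(I_s\setminus\{j\})\big].
\]
Now consider
\[
\Phi(s)=\ez\,\tau\big(h(S_{I_s}+Z_{1-s})\big)=\sum_Is^{|I|}(1-s)^{n-|I|}\,\ez\,\tau\big(h(S_I+Z_{1-s})\big).
\]
By the last formula and \eqref{dynkin}, $\Phi'(s)$ is the expectation of the left-hand side of \eqref{sum} minus its right-hand side, taken at $I=I_s$ and $z=Z_{1-s}$. Thus $\Phi'\le0$, and $\Phi(1)\le\Phi(0)$ is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By homogeneity we may take $M=1$, so that $Z=Z(\sigma^2,\beta)$.

In case (a), let $F_j$ be the conditional expectation onto the von Neumann algebra generated by $\N$ and the $A_i$ with $i\ne j$. For $b$ in this algebra and $a\in A_j$, independence gives $\tau(ab)=\tau(E_\N(a)E_\N(b))=\tau(E_\N(a)b)$. Hence $F_j=E_\N$ on $A_j$, and Proposition \ref{interp} applies with $y=-r$.

In case (b), take independent variables $Y_j$ with the laws of $Z(\sigma_j^2,\beta_j)$. Proposition \ref{interp}, applied to the single summand $a_j$ and the expectation $E_{j-1}$, gives for all $z\in\rz$
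\[
\tau\big((a_1+\dots+a_j+z)_+^3\big)\le\ez\,\tau\big((a_1+\dots+a_{j-1}+Y_j+z)_+^3\big).
\]
We average over $z=Y_{j+1}+\dots+Y_n-r$ and use the result for $j=n,\dots,1$. Since $\sum_jY_j$ has the law of $Z$, this proves \eqref{comp}.
\end{proof}

The passage from \eqref{comp} to tail bounds is a scalar argument due to Pinelis \cite{P98}. We include it for completeness.

\begin{proof}[Proof of Corollary \ref{tail}]
Let $M=1$, so that $\sigma^2=\theta$ and $Z=\Pi_\theta-\theta$. For $\la>0$ we have $e^{\la s}=\frac{\la^4}6\int_\rz(s-r)_+^3e^{\la r}dr$. Hence \eqref{comp} gives $\tau(e^{\la S})\le\exp(\theta(e^\la-1-\la))$. With $\la=\log(1+t/\theta)$, Chebyshev's inequality yields \eqref{missing} with prefactor $1$.

Next suppose that for some $Q,\la>0$ and $t\in\rz$,
\begin{equation}\label{maj}
\pz(Z\ge s)\le Qe^{-\la(s-t)}\qquad\text{for all }s\in\rz .
\end{equation}
Using \eqref{comp} with $r=t-3/\la$, we obtain
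\begin{equation}\label{c3}
\Prob(S\ge t)\le\frac{\la^3}{27}\,\ez(Z-r)_+^3\le\frac{\la^3}{27}\int_0^\infty3u^2Qe^{3-\la u}\,du=\frac{2e^3}9Q .
\end{equation}

The sequence $T_l=\pz(\Pi_\theta\ge l)$, $l\in\mathbb Z$, is log-concave, because $T_l/\pz(\Pi_\theta=l)=\sum_{i\ge0}\theta^i\,l!/(l+i)!$ decreases in $l\ge0$. So \eqref{maj} holds with $t=k-\theta$, $Q=T_k$ and $\la=\log(T_k/T_{k+1})$. This proves \eqref{lattice}.

For \eqref{missing}, put $N=\theta+t$ and $\la=\log(N/\theta)$. Maximizing over $N$ shows that
\[
\sqrt N\,\pz(\Pi_N=l)\le b_l:=(l+\tfrac12)^{l+1/2}e^{-l-1/2}/l! .
\]
Since $\log(b_l/b_{l-1})=\int_{l-1/2}^{l+1/2}\log u\,du-\log l\le0$, we have $b_l\le b_0=(2e)^{-1/2}$. Moreover, $\pz(\Pi_\theta=l)=e^{t-\la l}\,\pz(\Pi_N=l)$. Summing over $l\ge\theta+s$, we get
\[
\pz(Z\ge s)\le\frac{e^{t-\la(\theta+s)}}{(1-e^{-\la})\sqrt{2eN}}
=\frac{\sqrt N}{t\sqrt{2e}}\,e^{-\theta\phi(t/\theta)}\,e^{-\la(s-t)} .
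\]
As $2e^3/(9\sqrt{2e})<2$, the claim follows from \eqref{c3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mom}]
For $p>\alpha>0$ there is a constant $c_{p,\alpha}>0$ such that
\begin{equation}\label{beta}
(s-r)_+^p=c_{p,\alpha}\int_r^\infty(s-u)_+^\alpha(u-r)^{p-\alpha-1}\,du .
\end{equation}
With $\alpha=3$ and $r=0$, the first assertion follows from \eqref{comp}. For the second, apply the first to both $(a_j)$ and $(-a_j)$.
\end{proof}

\section{Optimality of the comparison}\label{s2}

The bounds of the previous section are approached by commuting variables.

\begin{exam}[Random selectors]
Let $M=1$ and $0<\theta<\beta\le\sigma^2$. Take $n$ variables $\delta_j-\theta/n$, where $\delta_j\in\{0,1\}$ has mean $\theta/n$, and $n$ symmetric signs multiplied by $\sqrt{(\sigma^2-\theta)/n}$, all independent. For large $n$ they satisfy condition (a) with $\N=\mathbb C$. Their sum converges to $Z(\sigma^2,\theta)$ in law, and all its moments stay bounded. Letting $n\to\infty$ and then $\theta\uparrow\beta$, we see that neither \eqref{comp} nor the inequality $\|S_+\|_p\le\|Z_+\|_p$ can be improved.

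For $\beta=\sigma^2$, use the selectors alone with $\theta=\sigma^2$. Then $\pz(S\ge k-\theta)\to\pz(\Pi_\theta\ge k)$, so \eqref{lattice} is sharp up to its constant.
\end{exam}

The obstruction to a smaller exponent comes from free probability.

\begin{prop}
Let $0<\alpha<3$. Then Theorem \ref{main} becomes false if the exponent $3$ in \eqref{comp} is replaced by $\alpha$, even for $\N=\mathbb C$ and $\beta=M\sigma^2$.
\end{prop}

\begin{proof}
By \eqref{beta}, the comparison for one exponent implies it for all larger ones. So it suffices to refute it for $2<\alpha<3$. Let $s,s_1,s_2,\dots$ be free semicircular variables of mean $0$ and variance $1$. The elements $a_j=s_j/\sqrt n$, $j\le n$, satisfy both (a) and (b) with $\sigma=1$ and $\beta=M=2/\sqrt n$. Their sum has the law of $s$; see \cite{VDN}. As $n\to\infty$, $Z$ converges to $g$ in law with bounded moments. The comparison would therefore give
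\begin{equation}\label{false}
\tau\big((s+R)_+^\alpha\big)\le\ez(g+R)_+^\alpha\qquad\text{for all }R>0 .
\end{equation}
Now $|(1+u)_+^\alpha-\sum_{k=0}^4\binom\alpha ku^k|\le C_\alpha|u|^5$ for all real $u$. The first four moments of $s$ are $0,1,0,2$, and those of $g$ are $0,1,0,3$. Hence
\[
\tau\big((s+R)_+^\alpha\big)-\ez(g+R)_+^\alpha=-\binom\alpha4R^{\alpha-4}+O(R^{\alpha-5}).
\]
Since $\binom\alpha4<0$ for $2<\alpha<3$, this contradicts \eqref{false} for large $R$.
\end{proof}

\section{Rosenthal's inequality for martingales}\label{s3}

In this section $C$ denotes an absolute constant which may change from line to line. The proof of Theorem \ref{ros} follows the plan of \cite{JOWZ}: a moment bound that keeps an $L_2$ factor, stopping at dyadic levels, and recombination in $L_{2p}$. Related stopping constructions appear in \cite{Ra22}.

We use the following exponential inequality \cite[Lemma 3.1]{JOWZ}. Let $z=\sum_kz_k$ be a sum of self-adjoint martingale differences with $\|z_k\|\le M$, and put $W=\sum_kE_{k-1}(z_k^2)$. Then for $\la>0$,
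\begin{equation}\label{expo}
\tau\big(e^{\la z-\kappa W}\big)\le1,\qquad\kappa=(e^{\la M}-1-\la M)/M^2 .
\end{equation}
The first lemma is a two-parameter version of \cite[Proposition 3.2]{JOWZ}.

\begin{lemma}\label{energy}
In this situation assume $W\le\rho^2$ with $\rho>0$. Let $q\ge3$, $c\ge1$ and $\Lambda=\sqrt c\,e^{q/c}\rho+cM$. Then $\|z\|_q^q\le(4\Lambda)^q\rho^{-2}\|z\|_2^2$.
\end{lemma}

\begin{proof}
Take $\la=q/\Lambda$. Then $\la M\le q/c$, and
\[
\kappa\rho^2\le\la^2\rho^2e^{\la M}\le(q^2/c)e^{-q/c}\le q .
\]
Let $\psi(s)=e^s-1-s\ge0$. Since $\tau(z)=0$, \eqref{expo} gives $\tau(\psi(\la z-\kappa W))\le\kappa\tau(W)=\kappa\|z\|_2^2$. With $l=\lfloor q\rfloor$ we have $s_+^q\le s_+^l+s_+^{l+1}\le(l+1)!\,\psi(s)\le q^q\psi(s)$. As $\la(z-\Lambda)\le\la z-\kappa W$, it follows that
\[
\tau\big((z-\Lambda)_+^q\big)\le\la^{-q}q^q\kappa\|z\|_2^2\le q\Lambda^q\rho^{-2}\|z\|_2^2 .
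\]
The same holds for $-z$. To conclude, use $|s|^q\le(2\Lambda)^{q-2}s^2+2^q(|s|-\Lambda)_+^q$, together with $\rho\le\Lambda$ and $2q+1\le2^q$.
\end{proof}

Let us recall Cuculescu's construction \cite{Cu}. Given positive $b_1,\dots,b_n\in L_1(\M)$ and a level $t>0$, put $e_0=1$ and
\[
e_k=e_{k-1}1_{[0,t]}(e_{k-1}b_ke_{k-1}),\qquad f_k=e_{k-1}-e_k,\qquad f=\sum_kf_k=1-e_n .
\]
These projections satisfy
\begin{equation}\label{cuc1}
e_{k-1}b_ke_{k-1}=e_kb_ke_k+f_kb_kf_k,\qquad e_kb_ke_k\le te_k,\qquad f_kb_kf_k\ge tf_k .
\end{equation}
Suppose that $b\in L_1(\M)$ is positive and $\tau(f_kb_k)\le\tau(f_kb)$ for all $k$. Then $t\tau(f)\le\tau(fb)\le\frac t2\tau(f)+\tau((b-t/2)_+)$, and therefore
\begin{equation}\label{cuc2}
t\,\tau(f)\le\tau(fb)\le2\tau\big((b-t/2)_+\big).
\end{equation}
We also note that for a projection $e$ and self-adjoint $z\in L_2(\M)$,
\begin{equation}\label{corner}
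\|z-eze\|_2^2=\|(1-e)z\|_2^2+\|ez(1-e)\|_2^2\le2\tau\big((1-e)z^2\big).
\end{equation}

From now on $d_k\in L_p(\M)$, $p\ge2$, are self-adjoint martingale differences, and
\[
x=\sum_kd_k,\quad W_k=E_{k-1}(d_k^2),\quad V=\sum_kW_k,\quad\sigma=\|V^{1/2}\|_p,\quad D=\Big(\sum_k\|d_k\|_p^p\Big)^{1/p}.
\]

\begin{lemma}\label{approx}
Let $\mu,r>0$. There are self-adjoint martingale differences $d_k^{(r)}$ such that $\|d_k^{(r)}\|\le2\mu r$, $\sum_kE_{k-1}((d_k^{(r)})^2)\le2r^2$ and $\|x-\sum_kd_k^{(r)}\|_2^2\le12\,\Theta(r)$, where
\[
\Theta(r)=\sum_k\tau\big(d_k^21_{(\mu r,\infty)}(|d_k|)\big)+\sum_k\tau\big(W_k1_{(r^2,\infty)}(W_k)\big)+\tau\big(V1_{(r^2/2,\infty)}(V)\big).
\]
\end{lemma}

\begin{proof}
We modify $d_k$ three times. First let $d_k'=(\mathrm{id}-E_{k-1})(d_k1_{[0,\mu r]}(|d_k|))$. Then $\|d_k'\|\le2\mu r$, $E_{k-1}((d_k')^2)\le W_k$, and $\|d_k-d_k'\|_2^2\le\tau(d_k^21_{(\mu r,\infty)}(|d_k|))$.

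Next let $\pi_k=1_{[0,r^2]}(W_k)\in\M_{k-1}$ and $d_k''=\pi_kd_k'\pi_k$. Then $E_{k-1}((d_k'')^2)\le\pi_kW_k\le r^2$. By \eqref{corner}, $\|d_k'-d_k''\|_2^2\le2\tau((1-\pi_k)W_k)$.

Finally, apply Cuculescu's construction to $b_k=\sum_{i\le k}\pi_iW_i\le V$ at level $r^2$, and put $d_k^{(r)}=e_{k-1}d_k''e_{k-1}$. These are martingale differences because $e_{k-1}\in\M_{k-1}$. With $b_0=0$, \eqref{cuc1} gives
\[
\sum_kE_{k-1}\big((d_k^{(r)})^2\big)\le\sum_ke_{k-1}(b_k-b_{k-1})e_{k-1}=e_nb_ne_n+\sum_kf_kb_kf_k\le2r^2,
\]
where we used $f_kb_kf_k\le f_kb_{k-1}f_k+r^2f_k\le2r^2f_k$. By \eqref{corner} and \eqref{cuc2},
\[
\sum_k\|d_k''-d_k^{(r)}\|_2^2\le2\sum_k\tau\big((1-e_{k-1})W_k\big)\le2\tau(fV)\le4\tau\big((V-r^2/2)_+\big).
\]
Martingale differences are orthogonal in $L_2$, so adding the three errors completes the proof.
\end{proof}

\begin{prop}\label{diag}
For $2\le p<\infty$ and $1\le c\le p$ we have $\|x\|_p\le C(\sqrt c\,e^{p/c}\sigma+cD)$.
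\end{prop}

\begin{proof}
For $p\le3$ this follows from the inequality $\|x\|_p\le Cp(\sigma+D)$ of \cite{JX,Ra07}. Let $p\ge3$, and put
\[
K=\sqrt c\,e^{p/c},\qquad\mu=K/c,\qquad R^p=2^{p/2}\sigma^p+\mu^{2-p}D^p .
\]
Since $\mu^{2/p}\le e^2$, we have $KR\le\sqrt2K\sigma+e^2cD$. So it suffices to show that $\|x\|_p\le CKR$.

We have $\sum_k\tau(W_k^{p/2})\le\tau(V^{p/2})$ by \cite[Proposition 4.6]{FK}. Also, $\sum_{i:\,2^i<L}2^{i(p-2)}\le2L^{p-2}$ for $L>0$. Hence
\begin{equation}\label{theta}
\sum_{i\in\mathbb Z}2^{i(p-2)}\Theta(2^i)\le2R^p .
\end{equation}
Let $x_i=\sum_kd_k^{(2^i)}$ be given by Lemma \ref{approx}, and let $y_i=x_i-x_{i-1}$. The martingale differences of $y_i$ are bounded by $3\mu2^i$, and their conditional variances sum to at most $5\cdot4^i$. Since $\Theta$ is nonincreasing, $\|y_i\|_2^2\le48\,\Theta(2^{i-1})$. We apply Lemma \ref{energy} with $q=2p$, $\rho=3\cdot2^i$, $M=3\mu2^i$, and $2c$ in place of $c$. Then $\Lambda\le11K2^i$, so
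\[
\|y_i\|_{2p}^{2p}\le(CK)^{2p}\,2^{i(2p-2)}\,\Theta(2^{i-1}).
\]
By \eqref{theta}, the numbers $\alpha_i=2^{-i/2}\|y_i\|_{2p}$ satisfy $\sum_i\alpha_i^{2p}\le(CK)^{2p}R^p$. Since $\|x_i\|\le2n\mu2^i\to0$ as $i\to-\infty$, we have $2^{-i/2}\|x_i\|_{2p}\le\sum_{l\ge0}2^{-l/2}\alpha_{i-l}$. The triangle inequality in $\ell_{2p}$ yields
\begin{equation}\label{recomb}
\sum_{i\in\mathbb Z}2^{-ip}\|x_i\|_{2p}^{2p}\le(CK)^{2p}R^p .
\end{equation}
By the subadditivity of distribution functions \cite{FK} and Chebyshev's inequality,
\[
\Prob(|x|>2K2^i)\le12(K2^i)^{-2}\Theta(2^i)+(K2^i)^{-2p}\|x_i\|_{2p}^{2p}.
\]
Using \eqref{theta}, \eqref{recomb} and $K\ge1$, we conclude that
\[
\|x\|_p^p\le\sum_{i\in\mathbb Z}(4K2^i)^p\Prob(|x|>2K2^i)\le(CKR)^p.\qedhere
\]
\end{proof}

It remains to pass from $D$ to the maximal norm, uniformly in $p\ge2$.

\begin{lemma}\label{maxi}
If $a\in L_p(\M)$ and $-a\le d_k\le a$ for all $k$, then $D^p\le4^p\|a\|_p^{p-2}(2\sigma^2+3\|a\|_p^2)$.
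\end{lemma}

\begin{proof}
For $p=2$ we have $D=\sigma$, so assume $p>2$ and $a\ne0$. Apply Cuculescu's construction to $b_k=E_k(a)$ at level $r>0$. Then $e_k,f_k\in\M_k$, and \eqref{cuc2} holds with $b=a$. Since $\pm d_k\le b_k$, we have $\|e_kd_ke_k\|\le r$. Comparing singular numbers, we get
\begin{align*}
\tau\big((|d_k|-r)_+^2\big)&\le\|d_k-e_kd_ke_k\|_2^2\\
&=\|d_k-e_{k-1}d_ke_{k-1}\|_2^2+\|f_kd_kf_k\|_2^2+2\|f_kd_ke_k\|_2^2 .
\end{align*}
By \eqref{corner}, the first term is at most $2\tau((1-e_{k-1})W_k)\le2\tau(fW_k)$.

For the other two terms let $h=e_{k-1}b_ke_{k-1}$, which commutes with $e_k$ and $f_k$. Since $\pm e_{k-1}d_ke_{k-1}\le h$, we can write $e_{k-1}d_ke_{k-1}=h^{1/2}uh^{1/2}$ with $\|u\|\le1$. H\"older's inequality and \eqref{cuc1} give
\[
\|f_kd_kf_k\|_2^2\le\|f_kh\|_2^2,\qquad\|f_kd_ke_k\|_2^2\le r\,\tau(f_kh)\le\|f_kh\|_2^2 .
\]
Moreover, $\|f_kh\|_2^2=\|E_k(f_kaf_k)\|_2^2\le\tau(f_ka^2)$. Put $H=2V+3a^2$. Summing over $k$ and using \eqref{cuc2}, we obtain for every $L>0$
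\[
\sum_k\tau\big((|d_k|-r)_+^2\big)\le\tau(fH)\le\tau\big((H-Lr^2)_+\big)+2Lr\,\tau\big((a-r/2)_+\big).
\]
We multiply the two outer expressions by $\frac12p(p-1)(p-2)r^{p-3}$ and integrate over $r>0$. The result is
\[
D^p\le(p-1)L^{1-p/2}\|H\|_{p/2}^{p/2}+(p-2)2^{p-1}L\|a\|_p^p .
\]
The choice $L=\|H\|_{p/2}/\|a\|_p^2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ros}]
In the situation of Lemma \ref{maxi}, the bound $c^2\le p^2\le4^p$ gives
\[
(cD)^p\le4^p(c\|a\|_p)^{p-2}\big(2\cdot4^p\sigma^2+3(c\|a\|_p)^2\big).
\]
Hence $cD\le C(\sigma+c\|a\|_p)$, and Proposition \ref{diag} yields
\begin{equation}\label{sa}
\|x\|_p\le C\big(\sqrt c\,e^{p/c}\sigma+c\|a\|_p\big).
\end{equation}
Now let $d_k=uy_kw$ be arbitrary martingale differences, with $\|y_k\|\le1$ and, after rescaling, $\|u\|_{2p}=\|w\|_{2p}$. Put $a=\frac12(uu^*+w^*w)$. Then $\|a\|_p\le\|u\|_{2p}\|w\|_{2p}$, and the real and imaginary parts of $d_k$ lie between $-a$ and $a$. The squares of these two parts add up to $\frac12(d_k^*d_k+d_kd_k^*)$. We apply \eqref{sa} to each part and take the infimum over all factorizations.
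\end{proof}

\section{Illustration for random matrices}\label{s4}

Let $X_1,\dots,X_n$ be bounded independent Hermitian $d\times d$ random matrices with $\ez X_j=0$, $X_j\le M$ and $\|\sum_j\ez X_j^2\|\le\sigma^2$. They are fully independent over the constant matrices in $L_\infty(\Omega)\otimes M_d(\mathbb C)$, equipped with $\tau=\ez\otimes\frac1d\operatorname{tr}$. Since $\pz(\la_{\max}(S)\ge t)\le d\,\Prob(S\ge t)$, Corollary \ref{tail} gives
\begin{equation}\label{matrix}
\pz\Big(\la_{\max}\Big(\sum_jX_j\Big)\ge t\Big)\le d\,\min\Big\{1,\frac{2\sqrt{\sigma^2+Mt}}t\Big\}\exp\Big(-\frac{\sigma^2}{M^2}\,\phi\Big(\frac{Mt}{\sigma^2}\Big)\Big).
\end{equation}
With the minimum replaced by $1$, this is the matrix Bennett inequality of \cite[Theorem 6.1]{Tr}.

\begin{exam}[Random sampling]
Consider the model of \cite[Corollary 0.5]{JZ}. Let $x_1,\dots,x_m$ be positive $d\times d$ matrices with $\frac1m\sum_jx_j=1$ and $\|x_j\|\le r$, and let $\delta_j$ be independent selectors of mean $k/m$. The matrices $X_j=(\delta_j-k/m)x_j/k$ satisfy $\|X_j\|\le r/k$ and $\sum_j\ez X_j^2\le r/k$. Applying \eqref{matrix} to $(X_j)$ and $(-X_j)$, we find for $t>0$
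\[
\pz\Big(\Big\|\frac1k\sum_{j=1}^m\delta_jx_j-1\Big\|\ge t\Big)\le\frac{4d}t\sqrt{\frac{r(1+t)}k}\;e^{-(k/r)\phi(t)} .
\]
For fixed $t$, this gains a factor of order $\sqrt{r/k}$ over the matrix Bennett bound. Random Fourier measurements of a signal with a fixed support of size $s$ correspond to $d=r=s$.
\end{exam}

\end{document}
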